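\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ADAPT}{\mathrm{ADAPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Gk}{G_{k\text{-}n}}
\newcommand{\fit}{\mathbf{1}_{\mathrm{fit}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rsk}{\textnormal{\textsc{Risky-SK}}}
\newcommand{\nrsk}{\textnormal{\textsc{Non-Risky-SK}}}

\title{Risky Stochastic Knapsack:\\ An Asymptotically Tight Semi-Adaptivity Gap\\ and an Adaptivity Gap Below Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

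\begin{document}
\maketitle

\begin{abstract}
In the risky variant of Stochastic Knapsack, a policy inserts items with known values and independent random sizes, and earns nothing if the knapsack overflows. Barak and Talgam-Cohen (2026) asked how well a policy that inspects the knapsack only $k$ times can approximate a fully adaptive one. They placed the worst-case ratio between $2$ and $8.47$ for $k=0$, and showed that it is at most about $6.44$ for large constant $k$.

We prove that this ratio is at least $3$ for every $k$ and at most $3+O(\log k/k)$. Its limit is therefore exactly $3$. For $k=0$, where the ratio is the adaptivity gap, we improve the upper bound to $3.744$, and we show that the gap for small items is exactly $3$. The value $3$ does not extend to general items, for which we prove a lower bound of $3.005$. We also raise the lower bound on the adaptivity gap of the classical, non-risky variant from $1.37$ to $2$.

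The upper bounds combine a potential function that accounts for the loss at overflow with the recently proved sharp form of Feige's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\paragraph{Adaptivity in Stochastic Knapsack.}
An instance of Stochastic Knapsack consists of items with known values and independent random sizes. A policy inserts items one at a time into a knapsack of capacity $1$. In \nrsk{}, the first overflow ends the process and the policy keeps the value of the earlier items. In \rsk{}, our main subject, an overflow leaves the policy with nothing. Dean, Goemans and Vondr\'ak~\cite{DGV} introduced the \emph{adaptivity gap} to measure how much a policy gains by observing the sizes as it goes.

\paragraph{Semi-adaptivity.}
Barak and Talgam-Cohen~\cite{BT} refined this question by counting observations. A \emph{$k$-semi-adaptive} policy may query the load of the knapsack at most $k$ times. The \emph{$k$-$n$ semi-adaptivity gap} $\Gk$ is the worst-case ratio between the expected values of the best adaptive policy and the best $k$-semi-adaptive one. For $k=0$ it is the adaptivity gap $G$. Their results leave open whether $\Gk$ tends to $1$ as $k$ grows, that is, whether constantly many queries are almost as good as full adaptivity.

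\paragraph{Why constantly many queries lose a factor of three.}
The next example shows that they are not. It modifies the geometrically scaled, almost Bernoulli instance that gives the lower bound of $2$ in~\cite{BT}. We make the high sizes rare and add a second kind of item.

\begin{example}[Chain with fillers]\label{ex:chain}
Let $M\ge2$ be an integer, $p=1/M$, $N=M^2$, and $0<\vartheta\le 2^{-N-2}p$. There are $2N$ items of value $p$. Each is \emph{high} with probability $p$ and \emph{low} otherwise.
\begin{itemize}
\item \emph{Chain item} $i\in[N]$ has low size $2^i\vartheta$ and high size $1-2^i\vartheta$.
\item Each of $N$ \emph{fillers} has low size $\vartheta/N$ and high size $1$.
\end{itemize}
\end{example}

An adaptive policy can insert the chain in increasing order until the first high item, at no risk. If its value is then below $1$, it gambles on fillers until the value reaches $1$. This earns about $3/e$. However, the chain item that follows a high one always overflows, so a high outcome helps only if it is noticed at once. With few queries this is unlikely, and no policy does much better than $\max_t te^{-t}=1/e$.

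\subsection{Our Results}

Table~\ref{tab:results} compares our bounds with the previous ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|l}
\hline
\textbf{Quantity}&\textbf{Bound}&\textbf{This paper}&\textbf{Previous~\cite{BT}}&\textbf{Statement}\\
\hline\hline
$k$-$n$ gap, $k\to\infty$&Upper&$3+O(\log k/k)$&$6.44+o(1)$&Theorem~\ref{thm:k}\\
$k$-$n$ gap, every $k\ge1$&Lower&$3$&$1.18$ for $k=1$&Theorem~\ref{thm:lb}\\
\hline
$0$-$n$ gap&Upper&$3.744$&$8.47$&Theorem~\ref{thm:zero}\\
&Lower&$3.005$&$2$&Theorem~\ref{thm:strict}\\
$1$-$n$ gap&Upper&$3.744$&$8.26$&Theorem~\ref{thm:zero}\\
$0$-$n$ gap, small items&Upper&$3$ (tight)&$8$&Corollary~\ref{cor:small}\\
\hline\hline
\nrsk{}, $0$-$n$ gap&Lower&$2$&$1.37$&Theorem~\ref{thm:lb}\\
\hline
\end{tabular}
\caption{\footnotesize Summary of results. All rows but the last concern \rsk{}. The small-items row refers to the limit in which the mean truncated sizes tend to $0$.}
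\label{tab:results}
\end{table}

\paragraph{The limit of the $k$-$n$ gap (Sections~\ref{sec:k} and~\ref{sec:lb}).}
Our main result is that Example~\ref{ex:chain} is asymptotically the worst instance. For \rsk{} with arbitrary size distributions,
\[
3\ \le\ \Gk\ \le\ 3+O\!\left(\frac{\log k}{k}\right).
\]
For finitely supported sizes, the proof gives a polynomial-time $(3+\eps)$-approximation to the optimal adaptive policy, for every fixed $\eps>0$.

\paragraph{The $0$-$n$ gap (Sections~\ref{sec:zero} and~\ref{sec:lb}).}
For small items the factor $3$ is attained with no queries. This suggests that $G=3$, which we disprove. We show that
\[
3.005\ <\ G\ \le\ 3+\frac{3}{4e^2}+\frac{3}{e(e-1)}\ <\ 3.744 .
\]
We do not determine the exact value of $G$.

\paragraph{Further consequences.}
For \nrsk{}, Example~\ref{ex:chain} gives $\Gk\ge2$ for every $k\ge0$. We also prove the conjecture of~\cite{BT} that the optimal adaptive value in \rsk{} is at most $1.5$ times the standard LP value $\Phi(1)$. The best constant is $1+1/e$ (Proposition~\ref{prop:lp}).

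\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the one external theorem we use. Section~\ref{sec:overview} outlines the proofs, which occupy Sections~\ref{sec:zero}--\ref{sec:lb}. Section~\ref{sec:conclusion} lists open problems, and Appendix~\ref{app:lp} treats the LP conjecture.

\subsection{Related Work}

\paragraph{Stochastic Knapsack.}
Dean et al.~\cite{DGV} bounded the adaptivity gap by $9.5$ for \rsk{} and by $4$ for \nrsk{}. For \rsk{}, Levin and Vainer~\cite{LV} proved a lower bound of $1.5$, and Fu, Li and Xu~\cite{FLX} gave an adaptive $(8+\eps)$-approximation. Approximation schemes exist when the capacity may be enlarged to $1+\eps$~\cite{BGK,FLX}. We do not enlarge it.

The closest work is~\cite{BT}. From that paper and~\cite{DGV} we take the use of greedy prefixes, the separate treatment of large and small items, and the idea of cutting off a policy after boundedly many large items. Blado, Hu and Toriello~\cite{BHT} used value-function bounds that are affine in the remaining capacity for \nrsk{}. Our potential is also affine in the capacity, but it depends nonlinearly on the accumulated value.

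\paragraph{Feige's inequality.}
Feige~\cite{Feige} proved Theorem~\ref{thm:feige} below with $1/13$ in place of $1/e$, and conjectured the sharp form. The case of unit slack was proved in 2026 by Fu et al.~\cite{FHW} and by Nie and Wei~\cite{NW}, both building on work of Vlassis and Thomas~\cite{VT}. Ling~\cite{Ling} then proved Samuels' conjecture, which gives every slack. Our $k$-$n$ upper bound needs only unit slack. The constant $3.744$ uses Ling's result, and the lower bounds use neither.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem Setup.}
Item $i\in[n]$ has value $v_i\ge0$ and size $S_i\ge0$, and the sizes are independent. For a set $B$ we write $v(B)=\sum_{i\in B}v_i$, and similarly for other item parameters. We write $\cA$ for the random set that a policy inserts and $\fit$ for the indicator of $S(\cA)\le1$. The reward in \rsk{} is $v(\cA)\fit$. All statements concern \rsk{} unless we say otherwise.

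\paragraph{Policies and gaps.}
A $k$-semi-adaptive policy inserts at most $k+1$ blocks of items and observes the load between consecutive blocks. Randomization does not increase the optimal value, so we take policies to be deterministic. Let $A_k$ be the optimal expected value with $k$ queries, and let $\ADAPT=A_n$ and $\ALG=A_0$. Thus $\ALG=\max_B v(B)\Pr(S(B)\le1)$. We define $\Gk$ as the supremum of $\ADAPT/A_k$ over instances of all sizes, and $G=G_{0\text{-}n}$. Clearly $\Gk$ is nonincreasing in $k$.

\subsection{Auxiliary Definitions and Tools}

Put $q_i=\Pr(S_i\le1)$. In the upper bounds we discard the useless items with $q_i=0$ or $v_i=0$. As in~\cite{DGV,BT}, the \emph{effective value} of item $i$ is $w_i=q_iv_i$ and its \emph{mean truncated size} is $\mu_i=\E[\min\{S_i,1\}]$. We separate the chance that an item overflows by itself from the space it takes otherwise.

\begin{definition}[Hazard, conditional mean and cost]
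Let $\tilde S_1,\dots,\tilde S_n$ be independent, with $\tilde S_i$ distributed as $S_i$ conditioned on $S_i\le1$. The \emph{hazard}, \emph{conditional mean} and \emph{cost} of item $i$ are
\[
h_i=\ln(1/q_i),\qquad m_i=\E[\tilde S_i],\qquad \tau_i=h_i+m_i .
\]
\end{definition}

We have $1-\mu_i=q_i(1-m_i)$ and, for $C\in[0,1]$,
\begin{equation}\label{eq:cond}
\Pr(S(B)\le C)=e^{-h(B)}\Pr(\tilde S(B)\le C).
\end{equation}

\paragraph{Fractional knapsack.}
Given profits $a_i>0$ and weights $b_i\ge0$, the \emph{fractional knapsack function} is
\[
K(t)=\max\Big\{\sum_i a_iz_i:\ \sum_i b_iz_i\le t,\ z_i\in[0,1]\Big\}\qquad(t\ge0).
\]
It is continuous, nonnegative, nondecreasing and concave, so $K(\theta t)\ge\theta K(t)$ for $\theta\in[0,1]$. By LP duality,
\begin{equation}\label{eq:dual}
K(t)=\min_{\lambda\ge0}\Big\{\lambda t+\sum_i(a_i-\lambda b_i)^+\Big\}.
\end{equation}
The \emph{greedy order} numbers the items by nonincreasing $a_i/b_i\in(0,\infty]$. In this order, if $b_j>0$, the choice $\lambda=a_j/b_j$ gives
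\begin{equation}\label{eq:support}
K(t)\le a([j])+\frac{a_j}{b_j}\big(t-b([j])\big)\qquad\text{for all }t\ge0.
\end{equation}

\paragraph{The probability that a block fits.}
We use the following theorem as a black box.

\begin{thm}[Sharp Feige inequality {\cite[Corollary 1.3]{Ling}}]\label{thm:feige}
Let $X$ be a finite sum of independent nonnegative random variables, each of mean at most $1$. For every slack $\delta>0$,
\[
\Pr(X<\E[X]+\delta)\ge\min\Big\{\frac{\delta}{1+\delta},\frac1e\Big\}.
\]
\end{thm}

\begin{lem}\label{lem:fit}
Let $X$ be a finite sum of independent nonnegative random variables, each of mean at most $\nu$. Let $\delta\ge1/(e-1)$, $C\ge0$ and $u\in[0,1]$. If $\E[X]+\delta\nu\le uC$, then $\Pr(X\le C)\ge e^{-u}$.
\end{lem}

\begin{proof}
The case $\nu=0$ is trivial. Otherwise $C>0$, and we rescale to $C=1$. Let $Y$ be a sum of $j$ further independent Bernoulli variables of mean $(1-u)/j$, with $j$ so large that this mean is at most $\nu$. Then $\E[X+Y]+\delta\nu\le1$ and $\delta/(1+\delta)\ge1/e$. Theorem~\ref{thm:feige}, applied to $(X+Y)/\nu$, gives
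\[
e^{-1}\le\Pr(X+Y<1)=\Pr(X<1)\Pr(Y=0)\le\Pr(X\le1)\,e^{-(1-u)}.\qedhere
\]
\end{proof}

\section{Technical Overview}\label{sec:overview}

\subsection{$0$-$n$ and $k$-$n$ Gap Upper Bounds (Sections~\ref{sec:zero} and~\ref{sec:k})}

Suppose first that all items are tiny and plentiful, and that each has value equal to its cost. By Lemma~\ref{lem:fit}, a block of cost close to $1$ earns about $1/e$ or more. On the other side, a potential $U(x,c)$ bounds the expected reward of every adaptive policy that holds value $x$ and has free capacity $c$, and $U(0,1)=3/e$. This explains the ratio $3$. For general items and no queries, the slack in Lemma~\ref{lem:fit} and the rounding of the last item raise the bound to $3.744$.

With queries, we handle the valuable items adaptively and then insert one block of the others. Taking the better of two separate policies, as in~\cite{BT}, would add their ratios and give $3+1$. Instead we choose the valuable items so as to maximize a guarantee for the final block. The optimal policy may interleave the two kinds of items, and to compare with it we add a third variable to the potential: the value $R$ that our policy could still guarantee after the same outcomes of the valuable items. The process $R$ is a supermartingale, and we arrange for the potential to be concave in $R$.

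\subsection{Lower Bounds (Section~\ref{sec:lb})}

In Example~\ref{ex:chain}, a policy with $k$ queries has at most $k+2$ successful runs, and we bound the contribution of each. To exceed $3$ when $k=0$, we add a few valuable items whose high outcomes conflict with every item of the example. An adaptive policy tries these first and returns to the chain if their outcomes are low.

\section{Power of Non-Adaptive Policies: $0$-$n$ Gap Upper Bound}\label{sec:zero}

In this section we fix the constants
\[
\delta=\frac1{e-1}\approx0.5820,\qquad V^*=e+\frac1{4e}\approx2.8103,\qquad r=V^*+\delta\approx3.3922 .
\]

\begin{thm}\label{thm:zero}
The adaptivity gap of \rsk{} is at most $3r/e<3.744$. Hence the same bound holds for $\Gk$, for every $k$.
\end{thm}

\subsection{An Upper Bound on Adaptive Policies}

For $x\ge0$ and $c\in[0,1]$ define
\[
U(x,c)=g(x)+c\,f(x),\qquad
\big(g(x),f(x)\big)=
\begin{cases}
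\big(e^{x-1},\ (2-x)e^{x-1}\big),&x\le1,\\
(x,\ 1),&x\ge1.
\end{cases}
\]
The function $f$ increases from $2/e$ to $1$. The partial derivative $U_x(x,c)$ equals $e^{x-1}(1+c(1-x))$ for $x\le1$, and equals $1$ for $x\ge1$. It follows that:
\begin{itemize}
\item[(U1)] $0\le U_x(x,c)\le\min\{U(x,c),f(x)\}\le1$.
\item[(U2)] $U(x,c)\ge x+c$, since equality holds for $x\ge1$ and $U_x\le1$.
\item[(U3)] $e^{-x}U_x(x,c)$ is nonincreasing in $x$.
\end{itemize}

The next lemma describes one insertion for a potential that is affine in the free capacity. In our applications, $\psi$ is the potential at the current capacity and $\phi$ is its slope in the capacity.

\begin{lem}[One insertion]\label{lem:step}
Let $\psi,\phi:[0,\infty)\to[0,\infty)$ be nondecreasing. Suppose that $\psi$ is continuous and piecewise $C^1$, with $\psi'\le\min\{\psi,\phi\}$. Let $i$ be an item, $y\ge0$, $\rho,z\in[0,1]$, and $x'=y+\rho m_i$. Then
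\[
\E\Big[\big(\psi(x')-\rho S_i\,\phi(x')\big)\mathbf 1\{S_i\le z\}\Big]\le q_i\,\psi(y).
\]
If $y=x+h_i$ with $x\ge0$, the right-hand side is at most $\psi(x)$.
\end{lem}

\begin{proof}
Let $\sigma=\min\{\psi(x'),\phi(x')\}$. The random variable on the left is at most $(\psi(x')-\rho S_i\sigma)\mathbf 1\{S_i\le1\}$. Indeed, for $S_i\le z$ this follows from $\sigma\le\phi(x')$, and for $z<S_i\le1$ from $\sigma\le\psi(x')$. Its expectation is therefore at most $q_i(\psi(x')-\rho m_i\sigma)$. By monotonicity, $\psi'\le\sigma$ on $[y,x']$, so this is at most $q_i\psi(y)$. Finally, $\psi'\le\psi$ implies $e^{-h_i}\psi(x+h_i)\le\psi(x)$.
\end{proof}

\begin{lem}\label{lem:adapt}
Fix $\rho\in[0,1]$. Suppose that for each item, either $\xi_i=h_i+\rho m_i$, or $q_i\le1/e$ and $\xi_i=1/(eq_i)$. Then every adaptive policy satisfies
\[
\E\big[(1-\rho+\xi(\cA))\,\fit\big]\le 3/e .
\]
\end{lem}

\begin{proof}
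During the run, let $x$ be $1-\rho$ plus the sum of $\xi_i$ over the inserted items, and let $c$ be the free capacity. Take the potential to be $U(x,\rho c)$ before overflow and $0$ afterwards. We claim that it is a supermartingale.

For an item with $\xi_i=h_i+\rho m_i$, apply Lemma~\ref{lem:step} with $\psi=U(\cdot,\rho c)$, $\phi=f$ and $z=c$. Its hypotheses hold by (U1). For an item of the other kind we have $\xi_i\ge1$, so the expected new potential is at most
\[
q_i(x+\xi_i+\rho c)\le\frac{1+x+\rho c}{e}\le U(x,\rho c),
\]
where we used $g(x)\ge(1+x)/e$ and $f(x)\ge2/e$.

By (U2), the final potential is at least $x\fit$. The initial potential is $U(1-\rho,\rho)=e^{-\rho}(1+\rho+\rho^2)$. This is increasing on $[0,1]$, so it is at most $3/e$.
\end{proof}

\subsection{The Non-Adaptive Policy}

Scale the values so that $\ALG<1$. We show that $\ADAPT\le3r/e$ under every such scaling, which proves Theorem~\ref{thm:zero}.

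Inserting item $i$ alone earns $w_i$, so $v_i<1/q_i=e^{h_i}$. Let
\[
J=\{i:\ h_i\le1,\ v_i>rh_i\},\qquad a_i=v_i-rh_i\quad(i\in J).
\]
For $i\in J$ we have $rh_i<e^{h_i}$. The function $e^h/h$ decreases on $(0,1]$ and $2\sqrt e<3.3<r$, so $h_i<1/2$. Since $e^h\le1+1.3h$ on $[0,1/2]$, we obtain
\begin{equation}\label{eq:J}
h_i<\tfrac12,\qquad v_i<1.65,\qquad 0<a_i\le1-2h_i\qquad(i\in J).
\end{equation}
Let $\Gamma$ be the fractional knapsack function on $J$ with profits $a_i$ and weights $m_i$, and number $J$ in the corresponding greedy order.

\begin{lem}\label{lem:prefix}
If all $w_i<1$ and $\Gamma(1)>r$, then some greedy prefix of $J$ has total value at most $4.5$ and expected reward at least $1$.
\end{lem}

\begin{proof}
Since $v(J)\ge a(J)>r>V^*$, there is a first index $j$ with $v([j])>V^*$. Put $B=[j-1]$, $V_1=v(B)$ and $V_2=v([j])$. Let $\pi_1$ and $\pi_2$ be the probabilities that $B$ and $[j]$ fit. By~\eqref{eq:J},
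\[
1<V_1\le V^*<V_2<4.5 .
\]
Assume for contradiction that $V_1\pi_1<1$ and $V_2\pi_2<1$.

\medskip\noindent\textbf{Step 1: A joint bound for the two prefixes.}
We claim that for every $\theta\in[0,1]$ with $V_1+\theta a_j\le V^*$,
\begin{equation}\label{eq:joint}
(1-\theta)\pi_1+\theta e^{h_j}\pi_2\ \ge\ \exp\Big(-\frac{V_1+\theta a_j+\delta}{r}\Big).
\end{equation}
Let $X=\tilde S(B)+Z\tilde S_j$, where $Z$ is an independent Bernoulli variable of mean $\theta$. Put $b=a(B)+\theta a_j\le V^*$ and $u=(b+\delta)/r\le1$. By~\eqref{eq:cond}, the left-hand side of~\eqref{eq:joint} is $e^{-h(B)}\Pr(X\le1)$. The right-hand side is $e^{-h(B)-u}$. So it suffices to show that $\Pr(X\le1)\ge e^{-u}$.

If $m_j=0$, then $X=0$ almost surely by the greedy order. Otherwise let $d=a_j/m_j$. For $i\le j$ we have $m_i\le a_i/d\le1/d$. By concavity and~\eqref{eq:support},
\[
b+\delta=ur\le\Gamma(u)\le b+d\,(u-\E[X]).
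\]
Thus $\E[X]+\delta/d\le u$, and Lemma~\ref{lem:fit} applies with $\nu=1/d$ and $C=1$.

\medskip\noindent\textbf{Step 2: The endpoints.}
The function $\chi(V)=\ln V-(V+\delta)/r$ is concave. Moreover, $\chi(2.5)>0.916-0.909>0$ and $\chi(4.5)>1.504-1.499>0$. Hence $\chi>0$ on $[2.5,4.5]$.

Taking $\theta=0$ in~\eqref{eq:joint} gives $V_1\pi_1\ge e^{\chi(V_1)}$, so $V_1<2.5$. If $V_1+a_j\le V^*$, taking $\theta=1$ gives $V_2\pi_2\ge e^{\chi(V_2)}>1$, contrary to our assumption. Therefore $\theta=(V^*-V_1)/a_j$ lies in $(0,1)$. For this $\theta$ the right-hand side of~\eqref{eq:joint} is $1/e$. Multiplying by $V_1$ and using the assumption, we get
\begin{equation}\label{eq:interp}
\frac{V_1}{e}<1-\theta\,\frac{V_2-e^{h_j}V_1}{V_2}.
\end{equation}

\medskip\noindent\textbf{Step 3: The hazard of the last item.}
Write $h=h_j$ and $\Delta=e^h-1$. The inequality $e^h\le(2+h)/(2-h)$ gives $h\ge\Delta(1-h/2)$. Together with~\eqref{eq:J} and $1<V_1<2.5$, this yields
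\[
rh\ \ge\ \Delta\, r(1-h/2)\ \ge\ \Delta(3-h)\ \ge\ \Delta\Big(V_1+\frac{a_j}{V_1+1}\Big).
\]
Since $V_2\le V_1+e^h$, it follows that
\[
V_2-e^hV_1=a_j+rh-\Delta V_1\ \ge\ a_j\,\frac{V_1+e^h}{V_1+1}\ \ge\ \frac{a_jV_2}{V_1+1}.
\]
Now~\eqref{eq:interp} gives $V_1/e<1-(V^*-V_1)/(V_1+1)$. As $eV^*=e^2+1/4$, this rearranges to $(V_1-e+\frac12)^2<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Since $\ALG<1$, Lemma~\ref{lem:prefix} gives $\Gamma(1)\le r$. By~\eqref{eq:dual}, there is $\rho\in[0,1]$ with
\[
\sum_{i\in J}(a_i-r\rho\,m_i)^+\le r(1-\rho).
\]
Set $\xi_i=h_i+\rho m_i$ if $h_i\le1$, and $\xi_i=1/(eq_i)$ otherwise. For $i\in J$ we have $v_i\le r\xi_i+(a_i-r\rho m_i)^+$. For $i\notin J$ with $h_i\le1$ we have $v_i\le rh_i\le r\xi_i$. For $h_i>1$ we have $v_i<1/q_i\le r\xi_i$. Hence $v(\cA)\le r(1-\rho+\xi(\cA))$ for every set $\cA$, and Lemma~\ref{lem:adapt} gives $\ADAPT\le3r/e$.
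\end{proof}

\section{Power of Few Queries: $k$-$n$ Gap Upper Bound}\label{sec:k}

\begin{thm}\label{thm:k}
Let $0<\eps<1/8$ and $k=2\lceil2/\eps\rceil\lceil\log_2(1/\eps)\rceil$. For \rsk{},
\[
\Gk\le\frac{3}{1-8\eps}.
\]
In particular, $\Gk\le3+O(\log k/k)$ as $k\to\infty$.
\end{thm}

Partition the items into \emph{major} and \emph{minor} ones. We will eventually call an item major when its value exceeds $\eps\,\ADAPT$, but the next two subsections hold for any partition and any $k$. Let $\nu$ be the largest value of a minor item, or $0$ if there is none. Let $\Lambda$ be the fractional knapsack function of the minor items, with profits $v_i$ and weights $\tau_i$. For $L\ge0$ and $C\in[0,1]$ define
\[
F(L,C)=\max_{0\le t\le1}e^{-t}\big(L+\Lambda(Ct)\big).
\]

\begin{definition}[Planning problem]
In the \emph{planning problem}, a policy adaptively inserts at most $k$ major items and no minor ones. It receives $0$ if it overflows, and $F(L,C)$ if it stops with value $L$ and free capacity $C$. Let $P$ be the optimal expected payoff.
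\end{definition}

\subsection{The Semi-Adaptive Policy}

One block of minor items nearly achieves the payoff $F$.

\begin{lem}\label{lem:block}
For all $L\ge0$ and $C\in[0,1]$, some greedy prefix $B$ of the minor items satisfies
\[
(L+v(B))\Pr(S(B)\le C)\ge F(L,C)-2\nu .
\]
\end{lem}

\begin{proof}
Let $t$ attain the maximum in $F(L,C)$. If $\Lambda(Ct)\le2\nu$, take $B=\emptyset$. Otherwise let $B=[j]$ be the shortest prefix with $v(B)\ge\Lambda(Ct)-2\nu$. Then $v(B)\le\Lambda(Ct)-\nu$. It suffices to show that $\Pr(S(B)\le C)\ge e^{-t}$.

If $\tau_j=0$, then $S(B)=0$ almost surely. Otherwise let $d=v_j/\tau_j$. Every $i\in B$ has $m_i\le\tau_i\le\nu/d$, and~\eqref{eq:support} gives $\tau(B)+\nu/d\le Ct$. Thus $C>0$, and
\[
u:=\frac{m(B)+\nu/d}{C}\le t-\frac{h(B)}{C}\le t-h(B)\le1 .
\]
By~\eqref{eq:cond} and Lemma~\ref{lem:fit} with slack $1$, we get $\Pr(S(B)\le C)\ge e^{-h(B)-u}\ge e^{-t}$.
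\end{proof}

Our policy, \textsc{Plan-Then-Fill}, has two phases.
\begin{enumerate}
\item Run an optimal policy for the planning problem, querying the load after each major item.
\item When that policy stops with value $L$ and free capacity $C$, insert the block of Lemma~\ref{lem:block} and stop.
\end{enumerate}
It makes at most $k$ queries, so
\begin{equation}\label{eq:policy}
A_k\ge P-2\nu .
\end{equation}

\subsection{Comparison with an Adaptive Policy}

\begin{prop}\label{prop:core}
Every adaptive policy that inserts at most $k$ major items has expected reward at most $3P$.
\end{prop}

\begin{proof}
If there are no minor items, then $F(L,C)=L$ and the reward is at most $P$. So assume that $\Lambda(1)>0$.

\medskip\noindent\textbf{Step 1: Normalization.}
Let $s$ maximize $e^{-t}\Lambda(t)$ on $[0,1]$. It also maximizes this function on $[0,\infty)$, because $\Lambda(t)\le t\Lambda(1)\le e^{t-1}\Lambda(1)$ for $t\ge1$. Scale all values so that $\Lambda(s)=1$. For $t\ge0$ and $\theta\in(0,1]$, concavity gives
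\[
1+\theta(\Lambda(t)-1)\le\Lambda\big(s+\theta(t-s)\big)\le e^{\theta(t-s)}.
\]
Subtracting $1$, dividing by $\theta$ and letting $\theta\to0$, we obtain
\begin{equation}\label{eq:tangent}
\Lambda(t)\le1-s+t\qquad(t\ge0).
\end{equation}

We follow the adaptive policy and track these quantities until it overflows:
\begin{itemize}
\item $L$ is the value of the inserted major items, and $C$ is $1$ minus their total size.
\item $x$ is $1-s$ plus the cost of the inserted minor items, and $c$ is $1$ minus their total size.
\item $R$ is $e^s$ times the optimal expected payoff of the planning problem, continued from the state given by the inserted major items and their sizes.
\end{itemize}
The free capacity is $C+c-1$, so $C\ge1-c$. The planning problem allows stopping at once, so $R\ge e^sF(L,C)$. Choose $t=\theta s$ in the definition of $F$, and use $\Lambda(C\theta s)\ge C\theta$. This gives
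\begin{equation}\label{eq:R}
R\ge e^{(1-\theta)s}\big(L+\theta(1-c)\big)\qquad\text{for all }\theta\in[0,1].
\end{equation}
In particular, $R\ge1-c$ and $R\ge e^sL$. Initially $R=e^sP\ge e^sF(0,1)=1$.

\medskip\noindent\textbf{Step 2: The potential.}
Define
\[
\ell(R)=\begin{cases}R-1,&0\le R\le1,\\ \ln R,&1\le R\le e^s,\\ s-1+e^{-s}R,&R\ge e^s,\end{cases}
\qquad
\Psi(x,c,R)=\begin{cases}U(x,c)+\ell(R)\,U_x(x,c),&R\le1,\\ U(x+\ell(R),c),&R\ge1.\end{cases}
\]
The potential is $\Psi(x,c,R)$ before overflow and $0$ afterwards.

For fixed $x\ge1-s$ and $c\in[0,1]$, the function $\Psi$ is nonnegative, nondecreasing and concave in $R\ge0$. Indeed, its value at $R=0$ is $U-U_x\ge0$, and its derivative on the three intervals is
\[
U_x(x,c),\qquad \frac{U_x(x+\ln R,c)}{R},\qquad e^{-s},
\]
respectively. The last expression uses $x+s\ge1$. These expressions are nonnegative and agree at $R=1$ and at $R=e^s$. The middle one is nonincreasing by (U3).

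\medskip\noindent\textbf{Step 3: Inserting a major item.}
The variables $x$ and $c$ do not change. Let $R'$ be $e^s$ times the optimal planning payoff after this insertion, with $R'=0$ if the major items alone overflow. The insertion is a legal move of the planning problem, so $\E[R']\le R$ given the history. The new potential is either $\Psi(x,c,R')$ or $0$. By Step~2 and Jensen's inequality, its expectation is at most
\[
\E[\Psi(x,c,R')]\le\Psi(x,c,\E[R'])\le\Psi(x,c,R).
\]

\medskip\noindent\textbf{Step 4: Inserting a minor item.}
Now $R$ does not change, and $(x,c)$ becomes $(x+\tau_i,c-S_i)$. We use Lemma~\ref{lem:step} with $\rho=1$ and $z=C+c-1$.

If $R\ge1$, apply the lemma at the point $x+\ell(R)$, with $\psi=U(\cdot,c)$ and $\phi=f$.

If $R<1$, let $\psi=\Psi(\cdot,c,R)$, and let $\phi$ be the coefficient of $c$ in $\Psi$. For $x\le1$,
\[
\psi(x)=e^{x-1}\big(c+R+cR(1-x)\big),\qquad \phi(x)=e^{x-1}\big(1+R(1-x)\big).
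\]
On this interval the four functions
\begin{align*}
\phi'&=e^{x-1}(1-Rx),&\psi'&=e^{x-1}\big(R+c(1-Rx)\big),\\
\psi-\psi'&=e^{x-1}cR,&\phi-\psi'&=e^{x-1}(1-c)(1-Rx)
\end{align*}
are nonnegative. For $x\ge1$ we have $\phi(x)=1$ and $\psi(x)=x-1+c+R$. There $\psi'=\phi=1\le\psi$, because $R\ge1-c$. So the lemma applies in this case too. In both cases the expected potential does not increase.

\medskip\noindent\textbf{Step 5: The final potential.}
By (U2) and $U_x\le1$, we have $\Psi(x,c,R)\ge x+c+\ell(R)$. We claim that $\ell(R)\ge sL-c$ before overflow. Put $y=L-c\ge-1$. By~\eqref{eq:R}, $R\ge e^{(1-\theta)s}(y+\theta)$ for all $\theta\in[0,1]$. Since $\ell$ is increasing:
\begin{itemize}
\item If $y\le0$, then $\theta=1$ gives $\ell(R)\ge\ell(1+y)=y$.
\item If $0\le y\le1$, then $\theta=1-y$ gives $\ell(R)\ge\ell(e^{sy})=sy$.
\item If $y\ge1$, then $\theta=0$ gives $\ell(R)\ge\ell(e^sy)=s-1+y\ge sy$.
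\end{itemize}
Both $y$ and $sy$ are at least $sL-c$, which proves the claim. The final potential is therefore at least $(x+sL)\fit$.

\medskip\noindent\textbf{Step 6: Conclusion.}
By Steps~3 and~4, the potential is a supermartingale. We bound its initial value by the tangent at $R=1$:
\begin{align*}
\E[(x+sL)\fit]&\le\Psi(1-s,1,e^sP)\le U(1-s,1)+(e^sP-1)\,U_x(1-s,1)\\
&=e^{-s}(2+s)+(e^sP-1)\,e^{-s}(1+s)=e^{-s}+(1+s)P .
\end{align*}
The process $R$, set to $0$ at overflow, is also a supermartingale. As $R\ge e^sL$, this gives $\E[L\fit]\le P$. By~\eqref{eq:tangent}, the inserted minor items have total value at most $x$. The expected reward is thus at most
\[
\E[(x+sL)\fit]+(1-s)\,\E[L\fit]\le e^{-s}+2P\le3P.\qedhere
\]
\end{proof}

\subsection{Limiting the Number of Major Items}

Now take $\eps$ and $k$ as in Theorem~\ref{thm:k}, and call item $i$ major if $v_i>\eps\,\ADAPT$.

\begin{lem}\label{lem:trunc}
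Some adaptive policy inserts at most $k$ major items and has expected reward at least $(1-2\eps)\ADAPT$.
\end{lem}

\begin{proof}
Fix an optimal policy. Its continuation from any history can be simulated in an empty knapsack. Hence, given any history, the expected value of the later items, counted only if there is no overflow, is at most $\ADAPT$.

Let $b=\lceil2/\eps\rceil$. Given any history, the probability that the policy goes on to fit $b$ more major items is at most $1/2$. Otherwise, simulating it and stopping at that moment would earn more than $\frac12b\eps\,\ADAPT\ge\ADAPT$. By iteration, the conditional probability of fitting $k/2$ more major items is at most $\eps$.

Let $\mathcal E_0$ be the event that the policy inserts its $(k/2)$-th major item with no overflow up to and including that item. Let $V^-$ be the value inserted up to that moment, and $V^+$ the value inserted later. Stopping at that moment is a policy, so $\E[V^-\mathbf 1_{\mathcal E_0}]\le\ADAPT$. Let $\mathcal E\subseteq\mathcal E_0$ be the event that the policy inserts more than $k$ major items and never overflows. Then
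\[
\E[V^-\mathbf 1_{\mathcal E}]\le\eps\,\E[V^-\mathbf 1_{\mathcal E_0}]\le\eps\,\ADAPT,\qquad
\E[V^+\mathbf 1_{\mathcal E}]\le\Pr(\mathcal E_0)\,\ADAPT\le\eps\,\ADAPT .
\]
So stopping just before the $(k+1)$-th major item loses at most $2\eps\,\ADAPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Lemma~\ref{lem:trunc} and Proposition~\ref{prop:core} give $3P\ge(1-2\eps)\ADAPT$. Since $\nu\le\eps\,\ADAPT$, inequality~\eqref{eq:policy} gives $3A_k\ge(1-8\eps)\ADAPT$.
\end{proof}

\subsection{Implied Improvements for Small Items and for Approximation}

\begin{cor}\label{cor:small}
Every instance satisfies $\ADAPT\le3\,\ALG+6\max_iv_i$. If $\mu_i\le\eps<1/8$ for all $i$, then $\ADAPT\le3\,\ALG/(1-8\eps)$.
\end{cor}

\begin{proof}
Declare all items minor and take $k=0$. Proposition~\ref{prop:core} gives $\ADAPT\le3P$, and the first statement follows from~\eqref{eq:policy}.

For the second, write $P=e^{-s}\Lambda(s)$ with $s\in[0,1]$, and note that $\tau_i\le-\ln(1-\mu_i)\le2\eps$. Let $t=(1-4\eps)s$. Let $B$ be the shortest greedy prefix with $\tau(B)>t$, or all items if there is no such prefix. Then $v(B)\ge\Lambda(t)\ge(1-4\eps)\Lambda(s)$ and $\tau(B)+2\eps\le t+4\eps\le1$. By~\eqref{eq:cond} and Lemma~\ref{lem:fit} with slack $1$, the set $B$ fits with probability at least $e^{-\tau(B)-2\eps}\ge(1-4\eps)e^{-s}$. Thus $\ALG\ge(1-8\eps)P$.
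\end{proof}

\begin{rem}[Computation]
Suppose the sizes have explicitly given finite supports and $\eps$ is fixed. The planning problem then has polynomially many histories, and $F$ is a one-dimensional maximum that can be computed to any precision. Backward induction solves the problem in polynomial time. We need not know $\ADAPT$: try the at most $n+1$ partitions given by a value threshold, and keep the one that maximizes $P-2\nu$. This gives a $(3+O(\eps))$-approximation algorithm, improving the ratio $6.44$ of~\cite{BT}.
\end{rem}

\section{Limitations of Few Queries: $k$-$n$ and $0$-$n$ Gap Lower Bounds}\label{sec:lb}

\begin{thm}\label{thm:lb}
For every $k\ge0$, the $k$-$n$ gap is at least $3$ for \rsk{} and at least $2$ for \nrsk{}. Both bounds hold even for instances with arbitrarily small mean truncated sizes.
\end{thm}

\begin{thm}\label{thm:strict}
The adaptivity gap of \rsk{} is greater than $3.005$.
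\end{thm}

\subsection{A Lower Bound for Every Number of Queries}

We analyze Example~\ref{ex:chain}, in which $\mu_i\le2p$ for all $i$. Give chain item $i$ rank $i$, and give the fillers rank $0$.

\begin{lem}\label{lem:rank}
If a set of items fits and contains a high item, then all its other items are low and have smaller rank.
\end{lem}

\begin{proof}
All sizes are positive, and a high filler leaves no room. If chain item $i$ is high, it leaves room $2^i\vartheta$. This is less than every high size, and less than the low size of every chain item of larger rank.
\end{proof}

\begin{lem}\label{lem:semi}
In Example~\ref{ex:chain}, $A_k\le1/e+(k+1)p$ for \rsk{}, and $A_k\le1+kp$ for \nrsk{}.
\end{lem}

\begin{proof}
Fix a deterministic $k$-semi-adaptive policy. It has exactly one run in which all inserted items are low. Consider any other run without overflow, and let $j\in[k+1]$ be the index of the block containing its high item. The first $j$ blocks are those of the all-low run. By Lemma~\ref{lem:rank}, the high item is the item of largest rank in block $j$, and all other outcomes are low. So $j$ determines the run.

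In \rsk{}, if the all-low run has $t$ items, it contributes $tp(1-p)^t\le1/e$. Each of the at most $k+1$ other successful runs contributes $tp\cdot p(1-p)^{t-1}$, where $t$ is its own length. This is at most $p$, since $tp(1-p)^{t-1}$ is a binomial probability.

For \nrsk{}, apply the same counting to the policy cut off after $t$ insertions. The probability that it inserts $t$ items and they fit is at most $(1-p)^t+(k+1)p(1-p)^{t-1}$. Multiplying by $p$ and summing over $t\ge1$ gives $1+kp$.
\end{proof}

\begin{lem}\label{lem:chain}
Fix $x\in[0,1]$. Suppose the knapsack holds value $x$ and has load at most $\vartheta$, and all items of Example~\ref{ex:chain} are available. As $M\to\infty$, an adaptive policy can earn at least $(3-x)e^{x-1}-o(1)$ in \rsk{}, and at least $x+2-o(1)$ in \nrsk{}.
\end{lem}

\begin{proof}
Insert chain items in increasing order until one is high, say item $T$. The low sizes never cause an overflow. After item $T$ the load is at most
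\[
\vartheta+(2^T-2)\vartheta+(1-2^T\vartheta)=1-\vartheta,
\]
so all $N$ fillers still fit if they are low. The probability that no chain item is high tends to $0$, and $pT$ converges in distribution to an exponential variable of mean $1$.

In \rsk{}, let $y=x+pT$, insert $j=\lceil(1-y)^+/p\rceil$ fillers, and stop. The conditional expected reward is $(y+pj)(1-p)^j$, which converges to $g(y)$ uniformly in $y$. By Fatou's lemma, the expected reward is in the limit at least
\[
\int_0^\infty g(x+t)e^{-t}\,dt=(1-x)e^{x-1}+2e^{x-1}.
\]
In \nrsk{}, insert fillers until an overflow occurs or none is left. Each of the two phases adds expected value $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Combine Lemma~\ref{lem:semi} with Lemma~\ref{lem:chain} for $x=0$, and let $M\to\infty$.
\end{proof}

\subsection{The Adaptivity Gap Exceeds Three}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
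Multiply the values in Example~\ref{ex:chain} by $e$, and call its items \emph{base items}. By Lemma~\ref{lem:chain}, a policy with value $V\le e$ and load at most $\vartheta$ can use them to earn $W(V)-o(1)$, where
\[
W(V)=(3-V/e)\,e^{V/e}.
\]

\medskip\noindent\textbf{Step 1: Additional items.}
Let $\zeta=\vartheta/(2N)$, so that every base size is at least $2\zeta$. Put
\[
q=e^{-1/e}\approx0.69220,\qquad \eta=\frac{1/2-q^2}{1-q}\approx0.06777 .
\]
Let $q=u_0<u_1<\dots<u_M=1$ be equally spaced, and choose $2\zeta>\zeta_1>\dots>\zeta_M>\zeta$. The function $(1+y)e^{-y/e}$ increases from $1$ to $1/q$ on $[0,e-1]$. So for each $j\in[M]$ there is $y_j\ge0$ with $(1+y_j)e^{-y_j/e}=1/u_j$. Add the following items.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
\hline
\textbf{Item}&\textbf{Value}&\textbf{Low sizes}&\textbf{High sizes}\\
\hline
$\alpha$&$1$&$0$ w.p.\ $\eta$;\quad $\zeta$ w.p.\ $q-\eta$&$1-\zeta_j$ w.p.\ $u_j-u_{j-1}$, for $j\in[M]$\\
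$\beta$&$1$&$2\zeta$ w.p.\ $q$&$1$ w.p.\ $1-q$\\
$\gamma_j$, $j\in[M]$&$y_j$&$\zeta_j$ w.p.\ $e^{-y_j/e}$&$2$ w.p.\ $1-e^{-y_j/e}$\\
\hline
\end{tabular}
\end{center}
The values $y_j$ equalize the non-adaptive options $\{\alpha,\gamma_j\}$, in the manner of the two-level instances of~\cite{BT}.

\medskip\noindent\textbf{Step 2: Non-adaptive policies.}
The sets $\{\alpha\}$ and $\{\beta\}$ earn $1$. The set $\{\alpha,\beta\}$ earns $2(q^2+\eta(1-q))=1$. The set $\{\alpha,\gamma_j\}$ earns $(1+y_j)e^{-y_j/e}u_j=1$.

Let $B$ be any other set. If one of its added items is high, then $B$ overflows. Indeed, a high $\alpha$ leaves room for nothing except a single $\gamma_j$, a high $\beta$ leaves room only for $\alpha$, and a high $\gamma_j$ overflows by itself. By Lemma~\ref{lem:rank}, the set $B$ therefore fits only if all its items are low, except possibly one fixed base item. Every item $i$ is low with probability at most $e^{-v_i/e}$. So $B$ earns at most $v(B)e^{-v(B)/e}/(1-p)\le1/(1-p)$. Hence $\ALG\le1+o(1)$.

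\medskip\noindent\textbf{Step 3: An adaptive policy.}
Insert $\alpha$, and continue according to its size.
\begin{itemize}
\item If the size is $1-\zeta_j$, insert $\gamma_j$ and stop. This earns $1/u_j$ in expectation.
\item If the size is $\zeta$, continue with the base items.
\item If the size is $0$, insert $\beta$, which always fits. Stop if $\beta$ is high, and otherwise continue with the base items.
\end{itemize}
As $M\to\infty$, the sum $\sum_j(u_j-u_{j-1})/u_j$ tends to $\ln(1/q)=1/e$. Also $W(1)=(3-1/e)/q$ and $qW(2)=(3-2/e)/q$. In the limit, the expected reward is therefore at least
\[
\frac1e+(q-\eta)W(1)+\eta\big(2(1-q)+qW(2)\big)=3+\eta\Big(2(1-q)-\frac1{eq}\Big).
\]
Since $\eta>0.067$ and $2(1-q)-1/(eq)>0.084$, this exceeds $3.005$.
\end{proof}

\subsection{Implied Tight Bounds}

Theorems~\ref{thm:k} and~\ref{thm:lb} give $\lim_{k\to\infty}\Gk=3$ for \rsk{}. By Theorem~\ref{thm:strict}, this limit is strictly smaller than $G$. So a constant number of queries provably improves the worst-case guarantee.

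For small items, queries give no such improvement. By Corollary~\ref{cor:small} and Theorem~\ref{thm:lb}, the $k$-$n$ gap of instances with $\max_i\mu_i\le\eps$ tends to $3$ as $\eps\to0$, for every fixed $k\ge0$. For \nrsk{} the corresponding limit is $2$, since our lower bound matches the upper bound $2+O(\eps)$ of~\cite{DGV}.

\section{Conclusion and Future Directions}\label{sec:conclusion}

In \rsk{}, a large constant number of queries recovers a third of the adaptive optimum, up to an arbitrarily small error, and no constant number guarantees more. With no queries, the loss is a factor between $3.005$ and $3.744$.

The exact value of $G$ remains open, and we have no reason to think that either endpoint is tight. We also do not know whether $\Gk=3$ already holds for some finite $k$, or even for $k=1$. For \nrsk{}, the adaptivity gap is now known to lie in $[2,4]$, and an improved upper bound is the natural next goal.

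\appendix

\section{A Tight LP Bound for Risky Stochastic Knapsack}\label{app:lp}

Let $\Phi$ be the fractional knapsack function with profits $w_i$ and weights $\mu_i$. Dean et al.~\cite{DGV} proved that $\ADAPT\le\Phi(2)$. Barak and Talgam-Cohen~\cite{BT} conjectured that $\ADAPT\le1.5\,\Phi(1)$ for \rsk{}.

\begin{prop}\label{prop:lp}
For \rsk{}, $\ADAPT\le\Phi(1+1/e)\le(1+1/e)\,\Phi(1)$. The constant $1+1/e$ is best possible.
\end{prop}

\begin{proof}
Let $x$ be the sum of $\mu_i/q_i=(1-q_i)/q_i+m_i$ over the inserted items, and let $c$ be the free capacity. Put
\[
\phi(x)=\min\{e^{x-1},1\},\qquad \psi(x)=\max\{x,1\}+c\,\phi(x).
\]
Take the potential to be $\psi(x)$ before overflow and $0$ afterwards. We have $0\le\psi'\le\phi\le1\le\psi$. By Lemma~\ref{lem:step} with $\rho=1$ and $z=c$, the expected potential after inserting item $i$ is at most
\[
q_i\,\psi\Big(x+\frac{1-q_i}{q_i}\Big)\le q_i\psi(x)+1-q_i\le\psi(x).
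\]
The initial potential is $1+1/e$, so $\E[x\fit]\le1+1/e$ at the end of the run.

For $\lambda\ge0$ we have $v_i\le\lambda\mu_i/q_i+(w_i-\lambda\mu_i)^+/q_i$. Item $i$ is part of a run without overflow with probability at most $q_i$. Hence
\[
\ADAPT\le\lambda(1+1/e)+\sum_i(w_i-\lambda\mu_i)^+ ,
\]
and~\eqref{eq:dual} gives the first inequality. The second follows from concavity.

For tightness, take the chain items of Example~\ref{ex:chain}, which have $w_i=p\le\mu_i$. Add one terminal item, in the sense of~\cite{BT}: it has value $M$, and its size is $0$ with probability $p$ and $2$ otherwise. Then $\Phi(1)\le1/(1-p)$. Insert the chain up to its first high item $T$, and insert the terminal item if $pT<1$. Given $T$, this earns at least $\max\{pT,1\}$ in expectation. As $M\to\infty$, the expected reward is at least $\int_0^\infty\max\{t,1\}e^{-t}\,dt-o(1)=1+1/e-o(1)$.
\end{proof}

\begin{rem}
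The lower bound $1+1/e$ is stated in~\cite{BT} for identical Bernoulli items with value equal to their mean. For those items $v_i=\tau_i$, so Lemma~\ref{lem:adapt} with $\rho=1$ gives $\ADAPT\le3/e<1+1/e$. The computation in~\cite{BT} does not discount the runs that overflow in its second phase. The instance above shows that their constant is nevertheless the right one.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BT} Z.~Barak and I.~Talgam-Cohen. Stochastic knapsack: Semi-adaptivity gaps and improved approximation. arXiv:2602.24042, 2026.

\bibitem{BGK} A.~Bhalgat, A.~Goel and S.~Khanna. Improved approximation results for stochastic knapsack problems. In \emph{Proc.\ SODA}, 2011.

\bibitem{BHT} D.~Blado, W.~Hu and A.~Toriello. Semi-infinite relaxations for the dynamic knapsack problem with stochastic item sizes. \emph{SIAM Journal on Optimization}, 26(3), 2016.

\bibitem{DGV} B.~C.~Dean, M.~X.~Goemans and J.~Vondr\'ak. Approximating the stochastic knapsack problem: The benefit of adaptivity. \emph{Mathematics of Operations Research}, 33(4):945--964, 2008.

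\bibitem{Feige} U.~Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. \emph{SIAM Journal on Computing}, 35(4):964--984, 2006.

\bibitem{FLX} H.~Fu, J.~Li and P.~Xu. A PTAS for a class of stochastic dynamic programs. In \emph{Proc.\ ICALP}, 2018.

\bibitem{FHW} W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou. Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980, 2026.

\bibitem{LV} A.~Levin and A.~Vainer. Adaptivity in the stochastic blackjack knapsack problem. \emph{Theoretical Computer Science}, 516, 2014.

\bibitem{Ling} Z.~Ling. On Samuels' conjecture. arXiv:2608.18392, 2026.

\bibitem{NW} Z.~Nie and J.~Wei. On Feige's conjecture. arXiv:2607.24528, 2026.

\bibitem{VT} N.~Vlassis and P.~S.~Thomas. An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415, 2026.

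\end{thebibliography}

\end{document}
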